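\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title{On Testing Graphs of Every Density from Random Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study hereditary properties of a graph with $n$ vertices and any number $m$ of edges, given access to (1) uniformly random edges, (2) degrees, (3) neighbors, and (4) adjacencies. We show that every property closed under induced minors, and more generally every hereditary property with small separators, can be tested with a number of queries independent of $n$ and $m$, provided that the endpoints of most edges have comparable degrees. If the property also excludes an induced star, as being a unit disk graph does, then no proviso is needed. We also prove an induced removal lemma for trees that holds at every density. It leads to a complete classification for a connected graph $H$: induced-$H$-freeness is testable on all graphs if and only if $H$ is a star, and on graphs with comparable degrees if and only if $H$ is a tree. Without random edges our testers use $\sO(n/\sqrt m)$ queries, the cost of sampling one edge. This is essentially optimal for nontrivial properties that hold for all cliques.
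\end{abstract}

\section{Introduction}

A \emph{property tester} inspects a small part of a graph and decides whether the graph has a given property or is far from having it. Constant-query testers are well understood at the two ends of the density scale. In dense graphs every hereditary property is testable~\cite{AS}. In graphs of bounded degree every minor-closed property is testable~\cite{BSS}. The general graph model of Kaufman, Krivelevich, and Ron~\cite{KKR} covers all densities, but there even bipartiteness and triangle-freeness require polynomially many queries~\cite{KKR,AKKR}.

One obstacle in the general model is common to nearly all problems: an algorithm must first find the edges. Eden and Rosenbaum~\cite{ER} determined the cost of this step. They showed that $\tilde\Theta(n/\sqrt m)$ queries are necessary and sufficient to sample an almost uniform edge, and they raised the broader question of how the available queries compare in power. We ask, \emph{``Which properties can be tested for the price of sampling an edge?''} Equivalently, up to the cost of that step, \emph{``What can be decided with a constant number of queries once random edges are available?''}

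We show that the answer includes large families of properties whose members occur at every density. We also locate the point at which such testers stop existing.

\subsection{Results}

We call a graph property $\cP$ \dft{hereditary} if it is closed under deleting vertices and under adding isolated vertices. (The second condition is a convention: random edges never reveal isolated vertices.) A graph with $m$ edges is \dft{$\e$-far} from $\cP$ if more than $\e m$ edges must be added or deleted to make it satisfy $\cP$. An \dft{$\e$-tester} accepts graphs in $\cP$ and rejects $\e$-far graphs, each with probability at least $2/3$. It may use vertex, edge, degree, neighbor, and pair queries.

\begin{dfn}
A graph is \dft{$(\rho,\beta)$-balanced} if at most $\beta m$ of its edges join vertices whose degrees differ by a factor greater than $\rho$. A property is \dft{testable on all graphs} if for every $\e>0$ it has an $\e$-tester making $O_\e(1)$ queries. It is \dft{testable on balanced graphs} if for all $\e$ and $\rho$ it has an $\e$-tester making $O_{\e,\rho}(1)$ queries that is correct on all $(\rho,\e/20)$-balanced inputs.
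\end{dfn}

A graph whose maximum degree is at most $K$ times its average degree is $(2K/\beta,\beta)$-balanced. Thus balanced graphs include dense graphs, bounded-degree graphs, and nearly regular graphs of any degree in between. Their degrees may also vary without bound from one region of the graph to another.

\begin{dfn}
A hereditary property is \dft{separable} if there is a constant $c$ such that, for all $D\ge1$ and $0<\eta\le1/2$, every member with $N$ vertices and maximum degree at most $D$ can be broken into components of size at most $\eta^{-c}D$ by removing at most $\eta N$ vertices.
\end{dfn}

Every property that excludes an induced minor is separable, by the separator theorem of Korhonen and Lokshtanov~\cite{KL}. Examples are string graphs, disk graphs, chordal graphs, interval graphs, and cographs. Ball graphs in a fixed dimension and graphs of bounded clique-width are separable as well (Section~\ref{sec:prelim}).

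\begin{thm}\label{thm:sep}
Every separable hereditary property is testable on balanced graphs. In particular, so is every hereditary property that is closed under induced minors. If a separable hereditary property excludes some induced star, then it is testable on all graphs.
\end{thm}

For example, being a unit disk graph, being a unit ball graph in a fixed dimension, and every hereditary subproperty of these, are testable on all graphs.

Our second result does not rely on separators. It is an induced removal lemma in which both the number of copies and the number of edits are measured relative to the degree.

\begin{thm}\label{thm:removal}
For every tree $H$ with $h\ge2$ vertices and every $\e>0$ there is $\delta>0$ such that the following holds for all $N$ and $D$. If an $N$-vertex graph with maximum degree at most $D$ has fewer than $\delta ND^{h-1}$ induced embeddings of $H$, then it can be made induced-$H$-free by adding and deleting at most $\e ND$ edges.
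\end{thm}

Together with two lower bounds, this settles the testability of induced-$H$-freeness for every connected $H$.

\begin{thm}\label{thm:tri}
Let $H$ be a connected graph with at least two vertices.
\begin{compactenum}
\item If $H$ is a star, then induced-$H$-freeness is testable on all graphs.
\item If $H$ is any other tree, then it is testable on balanced graphs but not on all graphs.
\item If $H$ contains a cycle, then it is not testable even on regular graphs.
\end{compactenum}
The testers in the first two cases have one-sided error.
\end{thm}

The lower bound in the second case is quite general. Recall that the \emph{trivially perfect} graphs are those built from single vertices by taking disjoint unions and adding a vertex adjacent to all others.

\begin{thm}\label{thm:lb}
Let $\cP$ be a hereditary property that contains all trivially perfect graphs. If $\cP$ is separable or excludes some induced tree, then $\cP$ is not testable on all graphs.
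\end{thm}

So the balance assumption in Theorem~\ref{thm:sep} cannot be dropped for interval graphs, cographs, chordal graphs, disk graphs, or string graphs. Finally, we return to the model without random edges.

\begin{cor}\label{cor:std}
Each of the testers above can be implemented without edge queries using $\sO(n/\sqrt m)$ queries in expectation. Conversely, let $\cP$ be a hereditary property that contains all cliques but not all graphs. For small enough $\e$, every $\e$-tester for $\cP$ without edge queries makes $\Omega(n/\sqrt m)$ queries, even on $(2,0)$-balanced graphs and even if $m$ is known.
\end{cor}

\subsection{Overview of the algorithms}

A balanced graph splits, after few edges are deleted, into \emph{bands} in which all degrees are within a constant factor of some $D$. Within a band, a separable graph splits further into pieces of $O(D)$ vertices. These pieces are dense, so the removal lemma for dense graphs applies to them. The difficulty is to verify that the input splits in this way, since a constant number of queries sees almost none of a piece. We therefore do not look for the pieces. We estimate a single statistic, which measures whether a short random walk stays concentrated on $O(D)$ vertices. If it does, an entropy argument shows that walks from adjacent vertices have nearly the same distribution, and correlated sampling turns these distributions into a partition.

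Graphs without an induced tree need not split at all. The line graph of $K_n$ has no induced claw, yet it is an expander whose dense parts overlap in single vertices. For Theorem~\ref{thm:removal} we cover most edges using nearly disjoint \emph{cells}, with a bounded number of cells at each vertex. We give each vertex a separate copy in each of its cells and repair the resulting graph by a regularity argument. Merging the copies could create new induced trees that pass through several cells at one vertex. To prevent this, the repair respects a \emph{type} that records which trees hang from a vertex through its other cells.

For Theorem~\ref{thm:lb}, we give a typical vertex neighbors at $k$ very different scales. Each scale hides a large expanding structure, which can be detected only by finding two neighbors at the same scale.

\subsection{Related work}

\textbf{Sampling edges.} The sampler of~\cite{ER} was improved by T\v{e}tek and Thorup~\cite{TT}, and made exact by Eden, Narayanan, and T\v{e}tek~\cite{ENT} given an estimate of $m$. Random edges were introduced as a query in~\cite{Ali}, and have mainly been used to count and sample subgraphs~\cite{AKK,ELRR}.

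\textbf{Dense and bounded-degree graphs.} The induced removal lemma is due to Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS}. Alon and Shapira~\cite{AS} extended it to infinite families, and we use their theorem as a black box. Testing by decomposition into small pieces was developed for bounded degree in~\cite{CSS,BSS,HKNO,NS}, and Kumar, Seshadhri, and Stolman~\cite{KSS} use the spread of random walks to test minor-closed properties. The query bounds of these decomposition results grow with the degree. Theorem~\ref{thm:sep} is their counterpart for arbitrary degree.

\textbf{Unbounded degree.} Constant-query testers for subgraph-freeness are known when the input is promised to be planar~\cite{CS}, and Lachish, Levi, Newman, and Reidl~\cite{LLNR} characterize one-sided testability for inputs of bounded degeneracy. Such inputs have $O(n)$ edges. Chen and Yoshida~\cite{CY} show that acyclicity governs the testability of having no homomorphism from a fixed structure. In that problem a repair only deletes, whereas ours must also add edges. Sparse induced removal lemmas are known relative to a pseudorandom host graph~\cite{CFZ}, and Frenkel~\cite{Fre} studies graph limits under the normalization of Theorem~\ref{thm:removal}. We know of no earlier theorem giving constant-query testers for a broad family of hereditary properties at all intermediate densities.

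\textbf{Techniques.} The entropy argument in Lemma~\ref{lem:frag} is a truncated version of a classical one for random walks (see~\cite{BDKY}), and the rounding there is that of Kleinberg and Tardos~\cite{KT}. Lemma~\ref{lem:clean} adapts the method of random representatives from~\cite{AFKS} (see also~\cite{CF}), using weak regularity~\cite{FK}. Finding induced trees by random embedding is a known idea; see, for instance,~\cite{FNP}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Queries.} The input $G=(V,E)$ is simple and has $n$ vertices and $m\ge1$ undirected edges. We write $d(v)$ for the degree of $v$, and $\pi(v)=d(v)/2m$. A vertex query returns a uniform vertex and an edge query returns a uniform edge. A degree query returns $d(v)$, a neighbor query returns the $i$th neighbor of $v$, and a pair query tells whether two vertices are adjacent. A random endpoint of a random edge has distribution $\pi$. We count only queries, and constants may depend on the property. An \dft{edit} is the addition or deletion of an edge, and $x_+=\max\{x,0\}$.

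\paragraph{Random Copies.} For a graph $F$, fix a rooted spanning tree of each component. A \dft{random copy} of $F$ maps the roots independently according to $\pi$, and maps every other vertex to a random neighbor of the image of its parent. Each image then has distribution $\pi$. Let $\hit(F,G)$ be the probability that this map is an induced embedding. One trial costs $O(|V(F)|^2)$ queries.

For a graph $X$, let $\ind(F,X)$ be the fraction of all maps $V(F)\to V(X)$ that are induced embeddings.

\begin{thm}[Alon \& Shapira~\cite{AS}]\label{thm:as}
For every family $\mathcal F$ of graphs and every $\e>0$ there are $k$ and $\delta>0$ with the following property. If a graph $X$ cannot be made induced-$\mathcal F$-free by $\e|V(X)|^2$ edits, then $\ind(F,X)\ge\delta$ for some $F\in\mathcal F$ with at most $k$ vertices.\footnote{The theorem is usually stated for large $X$. Graphs of bounded size are covered by increasing $k$ and decreasing $\delta$.}
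\end{thm}

\paragraph{Bands.} We may assume that $\rho\ge2$ is an integer. Let $J=\lceil20/\e\rceil$ and $\Lambda=\rho^J$. Given a \dft{shift} $j\in\{0,\dots,J-1\}$ and a non-isolated vertex $v$, let $D(v)$ be the least number of the form $\rho^{j+iJ}$, with $i\ge0$ an integer, that is at least $d(v)$. Then $d(v)\le D(v)\le\Lambda d(v)$. A \dft{band} is the subgraph induced by all vertices with a common value $D$ of $D(v)$. Writing $N$ for the number of vertices in a band, we have
\begin{equation}\label{eq:bands}
\sum_{\text{bands}}ND\le2\Lambda m.
\end{equation}
An edge whose endpoints have degrees within a factor $\rho$ joins different bands for at most one shift. Hence, if $G$ is $(\rho,\e/20)$-balanced and the shift is random, the expected number of edges between bands is at most $\e m/10$.

\paragraph{Separators.} Suppose that every member of a hereditary property with $N$ vertices and maximum degree at most $D$ has a balanced separator of size $O(D^\kappa N^{1-\kappa})$, for a fixed $\kappa>0$. Remove separators recursively until all components have size at most $s$, and charge each separator evenly to the component it splits. The charges to one vertex are dominated by a geometric series with sum $O((D/s)^\kappa)$, so the property is separable.

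This applies with $\kappa=1/2$ when an induced minor is excluded, since such graphs have balanced separators of size $O(\sqrt m)$~\cite{KL}. It applies with $\kappa=1/k$ to intersection graphs of balls in $\mathbf R^k$, which have separators of size $O(p^{1/k}N^{1-1/k})$ when no point lies in more than $p$ balls~\cite{MTTV}; here $p\le D+1$. It applies with $\kappa=1$ to graphs of bounded clique-width, whose treewidth is $O(D)$~\cite{GW}. Unit ball graphs exclude an induced star by a volume argument.

\section{Algorithms}\label{sec:alg}

The tester for separable properties has two parts. The first checks that the input breaks into dense pieces, and the second searches for a forbidden induced subgraph.

\begin{dfn}
A \dft{$C$-fragmentation} of $G$ is a partition of $V$ into \dft{pieces} such that $|W|/C\le d(v)\le C|W|$ whenever $v$ lies in a piece $W$ with $|W|>1$. It \dft{cuts} the edges that join different pieces.
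\end{dfn}

Let $\cP$ be separable with constant $c$. Choose $\gamma>0$ with $10\Lambda\sqrt\gamma\le\e/10$. For an integer $T$, put
\[
\eta=\frac{\gamma^2}{T+1},\qquad\theta=\gamma^2\eta^c.
\]
Since $\ln(1/\theta)=O(\log T)$, we can fix $T$ so that $\ln(1/\theta)\le\gamma^4T$.

Consider a band with parameters $N$ and $D$, adjacency matrix $A$, and internal degrees $\deg(v)$. Let $P$ be the transition matrix of the walk that moves to each neighbor in the band with probability $1/(2D)$ and otherwise stays in place. This matrix is symmetric and positive semidefinite. Define
\[
f_s=P^sA,\qquad g_s(v,u)=(f_s(v,u)-\theta)_+,\qquad Z_s(v)=\sum_ug_s(v,u),\qquad y_s(v)=\Big(1-\frac{Z_s(v)}{\gamma D}\Big)_+.
\]
Thus $f_s(v,u)$ is the probability that an $s$-step walk from $v$ ends at a neighbor of $u$, and $\sum_vf_s(v,u)=\deg(u)\le D$. The \dft{score} of $G$ is
\[
\sigma=\E\Big[\frac1m\sum_v\deg(v)\,y_s(v)\Big],
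\]
where the sum runs over all bands and the expectation is over a uniform shift and a uniform $s\in\{0,\dots,T-1\}$.

\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textsf{Test-fragmentation}$(\e,\rho)$\smallskip
\begin{compactenum}
\item Estimate $\sigma$ to within $\e/20$, with failure probability at most $1/10$.
\item \textbf{Accept} if the estimate is at most $\e/5$. Otherwise \textbf{reject}.
\end{compactenum}
\end{minipage}}\end{center}

\begin{lem}\label{lem:frag}
The procedure \textup{\textsf{Test-fragmentation}} can be implemented with $O_{\e,\rho}(1)$ queries. Let $G$ be $(\rho,\e/20)$-balanced and let $C=\max\{\Lambda/\theta,1/\gamma\}$. If $G\in\cP$, the procedure accepts with probability at least $9/10$. If $G$ has no $C$-fragmentation cutting at most $\e m/2$ edges, it rejects with probability at least $9/10$.
\end{lem}

\begin{proof}
\emph{Implementation.} A step of the walk takes $O(1)$ queries, so pair queries let us estimate $f_s(v,u)$ to any constant additive error. Now run the walk from $v$, choose $i\in[D]$ uniformly, and query the $i$th neighbor of the endpoint. Each vertex $u$ of the band is returned with probability $f_s(v,u)/D$. Hence $Z_s(v)/D$ is the expectation of $(1-\theta/f_s(v,u))_+$, taken to be $0$ when no vertex of the band is returned. This expression is a $(1/\theta)$-Lipschitz function of $f_s(v,u)$, so we can estimate $Z_s(v)/D$, and hence $y_s(v)$. Finally, $\sigma/2$ is the expectation of $y_s(v)\deg(v)/d(v)$ for $v\sim\pi$. Each of these nested estimates needs a constant number of samples.

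\emph{Members have score at most $\e/10$.} Fix $s<T$ and a band of $G\in\cP$. Let
\[
a(v)=\sum_uf_s(v,u)=(P^s\deg)(v),\qquad\ell(v)=a(v)-Z_s(v)=\sum_u\min\{f_s(v,u),\theta\}.
\]
Remove a set $S$ of at most $\eta N$ vertices, leaving components of size at most $\eta^{-c}D$. The vertices $u$ in the component of $v$ contribute at most $\theta\eta^{-c}D$ to $\ell(v)$. All others contribute at most
\[
D\cdot\Pr[\text{the walk from $v$ visits }S]+\sum_{u\in S}f_s(v,u).
\]
Since $P$ is doubly stochastic, $\sum_v\ell(v)\le(\theta\eta^{-c}+(T+1)\eta)ND=2\gamma^2ND$. So at most $2\gamma N$ vertices have $\ell(v)>\gamma D$. Every other vertex with $y_s(v)>0$ has $a(v)<2\gamma D$.

Let $Y$ be the set of vertices with $a(v)<2\gamma D$ and $\deg(v)\ge\sqrt\gamma D$. Because $P^s$ is positive semidefinite and fixes the constant vector,
\[
2\gamma D|Y|\ge\sum_{v\in Y}a(v)\ge\sqrt\gamma D\,\langle\one_Y,P^s\one_Y\rangle\ge\sqrt\gamma D\,|Y|^2/N.
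\]
Thus $|Y|\le2\sqrt\gamma N$, and $\sum_v\deg(v)y_s(v)\le(2\gamma+2\sqrt\gamma+\sqrt\gamma)ND\le5\sqrt\gamma ND$. By~\eqref{eq:bands}, $\sigma\le10\Lambda\sqrt\gamma\le\e/10$.

\emph{A score of at most $3\e/10$ gives a fragmentation.} Fix a band. Let $\psi(x)=x\ln(x/\theta)-x+\theta$ for $x\ge\theta$, and $\psi(x)=0$ for $x<\theta$. Put $\Psi_s=\sum_{v,u}\psi(f_s(v,u))$, so that $0\le\Psi_s\le ND\ln(1/\theta)$. Since $\psi'$ is continuous and $\psi''(x)=1/x$ above $\theta$,
\[
\psi(x)-\psi(x')-\psi'(x')(x-x')\ge\frac{((x-\theta)_+-(x'-\theta)_+)^2}{2(x+x')}.
\]
Apply this with $x=f_s(w,u)$ and $x'=f_{s+1}(v,u)$, multiply by $P(v,w)$, and sum over $u,v,w$. The linear terms cancel, and the left side becomes $\Psi_s-\Psi_{s+1}$. By the Cauchy--Schwarz inequality,
\[
I_s:=\sum_{u,v,w}P(v,w)\,|g_s(w,u)-g_{s+1}(v,u)|\le2\sqrt{ND\,(\Psi_s-\Psi_{s+1})}.
\]
Averaging over $s$ gives $\E[I_s]\le2ND\sqrt{\ln(1/\theta)/T}\le2\gamma^2ND$. Let $\Delta_s(v,w)=\sum_u|g_s(v,u)-g_s(w,u)|$. We have $P(v,w)=1/(2D)$ on edges and $P(v,v)\ge\deg(v)/(2D)$. So the triangle inequality through $g_{s+1}(v,u)$ shows that the sum of $\Delta_s(v,w)$ over ordered adjacent pairs is at most $2DI_s$.

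Now draw an infinite sequence of independent pairs $(u,z)$, with $u$ uniform in the band and $z$ uniform in $[0,1]$. Assign $v$ to the first pair with $z<g_s(v,u)$, and leave $v$ as a singleton if $Z_s(v)=0$. Each resulting piece has at most $D/\theta$ vertices. An edge $vw$ is cut with probability at most
\[
\min\Big\{1,\frac{\Delta_s(v,w)}{Z_s(v)}\Big\}\le y_s(v)+\frac{\Delta_s(v,w)}{\gamma D},
\]
where the left side is read as $1$ if $Z_s(v)=0$. Finally, split every piece with fewer than $\gamma D$ vertices into singletons. This cuts at most $\gamma ND$ further edges.

Doing this in every band, with isolated vertices as singletons, gives a $C$-fragmentation. The expected number of cut edges is at most $\e m/10+\sigma m+5\gamma\cdot2\Lambda m\le\e m/2$.
\end{proof}

The next lemma applies to any hereditary property.

\begin{lem}\label{lem:pieces}
For every hereditary $\cP$ and all $\e$ and $C$ there are $k$ and $\delta>0$ with the following property. If $G$ is $\e$-far from $\cP$ and has a $C$-fragmentation cutting at most $\e m/2$ edges, then $\hit(F,G)\ge\delta$ for some $F\notin\cP$ with at most $k$ vertices.
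\end{lem}

\begin{proof}
Otherwise there is a sequence $G_j$ of such graphs with $\hit(F,G_j)\to0$ for every $F\notin\cP$. List the pieces of $G_j$ with more than one vertex as $W_1,W_2,\dots$ in order of decreasing size, padding the list with empty sets. Then $\sum_r|W_r|^2\le2Cm$, and all vertices in these pieces have degree $O(\sqrt m)$.

Pass to a subsequence along which $w_r=\lim|W_r|^2/m$ exists for every $r$. Let $r_0$ be least with $\sum_{r>r_0}w_r<\e/4$, so that $w_r>0$ for $r\le r_0$. Let $r_j\to\infty$ so slowly that $\sum_{r_0<r\le r_j}|W_r|^2\le\e m/4$ for large $j$. Put $B=W_1\cup\dots\cup W_{r_0}$. Unless $B$ is empty, its size and the degrees of its vertices are $\Theta(\sqrt m)$. Call $W_r$ \emph{light} if $r>r_j$. Light pieces have size $o(\sqrt m)$, and their vertices have degree $o(\sqrt m)$. Pass to a further subsequence along which the limits
\[
a(F)=\lim\frac1m\sum_{W\text{ light}}|W|^2\ind(F,G_j[W]),\qquad b(F)=\lim\ind(F,G_j[B])
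\]
exist for every $F$. If $B$ is empty, we omit it from what follows.

Apply Theorem~\ref{thm:as} to the family of connected graphs $F$ with at least two vertices and $a(F)=0$. For every $\e'>0$, the light pieces $W$ that need more than $\e'|W|^2$ edits to become free of this family satisfy $\sum|W|^2=o(m)$. So $o(m)$ edits make all light pieces free of it. Likewise, Theorem~\ref{thm:as} for the family $\{F:b(F)=0\}$ shows that $o(m)$ edits turn $G_j[B]$ into a graph $B^*$ with $b(B^*)>0$. Delete all edges that lie neither inside $B$ nor inside a light piece. For a fixed large $j$, we have made fewer than $\e m$ edits. Apart from isolated vertices, the result is a disjoint union $F^*$ of $B^*$ and connected graphs $F_1,\dots,F_t$ with $a(F_i)>0$.

Now fix $F^*$ and let $j\to\infty$ again. A given induced embedding of $F_i$ into a light piece $W$ occurs as a random copy with probability $\Omega(|W|^{2-|V(F_i)|}/m)$. So a random copy of $F_i$ is an induced embedding into a light piece with probability bounded away from $0$. Similarly, a random copy of $B^*$ is an induced embedding into $B$ with probability bounded away from $0$. These events are independent. For independent $x,y\sim\pi$, the probability that $x$ lies in a light piece, $y$ lies in some $W_r$, and the two are equal or adjacent is at most
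\[
\frac{o(\sqrt m)}{2m}+2m\cdot\frac{o(\sqrt m)\cdot O(\sqrt m)}{(2m)^2}=o(1).
\]
Hence $\liminf\hit(F^*,G_j)>0$, and so $F^*\in\cP$. This contradicts the assumption that every $G_j$ is $\e$-far from $\cP$.
\end{proof}

An input that is not balanced always contains many induced stars.

\begin{lem}\label{lem:star}
Root $K_{1,t}$ at its center, and let $\rho\ge8t/\beta$. If $G$ is not $(\rho,\beta)$-balanced, then $\hit(K_{1,t},G)\ge(\beta/4)^t$.
\end{lem}

\begin{proof}
Call a neighbor $u$ of $v$ \emph{low} if $d(u)<d(v)/\rho$, and let $b(v)$ be the fraction of neighbors of $v$ that are low. Then $\E_{v\sim\pi}b(v)>\beta/2$. Fewer than $t$ low neighbors, together with all of their own neighbors, account for at most $2t\,d(v)/\rho\le\beta d(v)/4$ vertices. Choosing the leaves one at a time, we get $\hit(K_{1,t},G)\ge\E[(b(v)-\beta/4)_+^t]$. By convexity this is at least $(\beta/4)^t$.
\end{proof}

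\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textsf{Test-separable-property}$(\cP,\e,\rho)$\smallskip
\begin{compactenum}
\item If \textsf{Test-fragmentation}$(\e,\rho)$ rejects, then \textbf{reject}.
\item Take $k$ and $\delta$ from Lemma~\ref{lem:pieces}. For each $F\notin\cP$ with at most $k$ vertices, draw $\lceil3/\delta\rceil$ random copies of $F$.
\item \textbf{Reject} if one of the copies is an induced embedding. Otherwise \textbf{accept}.
\end{compactenum}
\end{minipage}}\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let the input be $(\rho,\e/20)$-balanced. If it belongs to $\cP$, it passes the first step with probability at least $9/10$ by Lemma~\ref{lem:frag}, and it always passes the last. If it is $\e$-far from $\cP$, then Lemma~\ref{lem:frag} or Lemma~\ref{lem:pieces} shows that it is rejected with probability at least $9/10$.

Now suppose $K_{1,t}\notin\cP$, and set $\rho=\lceil160t/\e\rceil$. Before running the procedure, draw $O((80/\e)^t)$ random copies of $K_{1,t}$ and reject if one is induced. By Lemma~\ref{lem:star}, all members of $\cP$ are $(\rho,\e/20)$-balanced, and inputs that are not are rejected with probability at least $9/10$.
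\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, upper bounds]
Let $H$ be a tree with $h$ vertices. The tester draws random copies of $H$ and rejects if one is induced. Suppose that $G$ is $(\rho,\e/20)$-balanced and $\e$-far from induced-$H$-free. Fix a shift with at most $\e m/10$ edges between bands, and take $\delta$ from Theorem~\ref{thm:removal} for $\e/(8\Lambda)$.

Call a band \emph{rich} if it has at least $\delta ND^{h-1}$ induced embeddings of $H$. By~\eqref{eq:bands}, all other bands can be repaired with $\e m/4$ edits in total. Since $H$ is connected, the rich bands contain more than $\e m/2$ edges; otherwise we could delete these edges and those between bands. So $\sum ND\ge\e m$ over the rich bands. Each embedding into a band occurs with probability at least $D^{2-h}/(2\Lambda m)$. Therefore $\hit(H,G)\ge\delta\e/(2\Lambda)$. If $H$ is a star, Lemma~\ref{lem:star} handles the inputs that are not balanced.
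\end{proof}

\section{A removal lemma for trees}\label{sec:removal}

We first prove a regularity lemma for graphs partitioned into arbitrarily many classes, each comparable in size to the maximum degree.

\begin{lem}\label{lem:clean}
For all integers $h,\Delta\ge2$ and every $0<\e<1$ there is $\delta_0>0$ such that the following holds for all $D\ge1$ and $r$. Let $\Gamma$ be a graph of maximum degree at most $\Delta D$, whose vertices are partitioned into at most $r$ classes of size at most $D$. Let $\cR$ be a set of at most $r$ ordered pairs of classes. Then there is a graph $\Gamma^*$ on the same vertices such that:
\begin{compactenum}[(a)]
\item At most $\e rD^2$ edges of $\Gamma^*$ are not in $\Gamma$. At most $\e rD^2$ edges of $\Gamma$ that join a pair in $\cR$ are not in $\Gamma^*$.
\item If $x_1,\dots,x_\ell$ induce a connected graph $F$ in $\Gamma^*$, where $2\le\ell\le h$, then $\Gamma$ has at least $\delta_0D^\ell$ induced embeddings of $F$ that map each $x_i$ into its own class.
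\end{compactenum}
\end{lem}

\begin{proof}
If $D$ is below a constant $D_0$, we may take $\Gamma^*=\Gamma$ and $\delta_0\le D_0^{-h}$. So assume that $D$ is large. Let $\lambda=\e/(8\Delta)$ and $\eta=\e/(100\Delta)$. Let $R$ be such that every $2$-coloring of the pairs of $R$ points has $h$ points whose pairs share a color. Define the following functions of an integer $M$:
\begin{gather*}
\xi(M)=\frac{\eta^2\lambda^2}{4R^2M},\qquad\nu(M)=\lambda\Big(\frac\eta M\Big)^2,\qquad\mu(M)=\frac{\eta}{h\,2^{h^2}(1+\Delta/\nu(M))^h(RM/\eta)^h},\\
\gamma(M)=\min\Big\{\eta,\ \frac{\mu(M)(\lambda/2)^{h^2}}{4h^2}\Big\}.
\end{gather*}

\emph{Three partitions.} Let $A$ be the adjacency matrix of $\Gamma$. For a partition $\cQ$ refining the classes, let $A_\cQ$ be obtained by averaging $A$ over each product of two parts. Using the Frobenius norm, the \emph{energy} $\|A_\cQ\|^2$ is at most $\Delta rD^2$. Under refinement it grows by the squared distance between the two matrices.

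An ordered pair of classes $(X,Y)$, possibly equal, is \emph{$\gamma$-irregular} if $|\sum_{S\times S'}(A-A_\cQ)|>\gamma D^2$ for some $S\subseteq X$ and $S'\subseteq Y$. Such a pair has $\sum_{X\times Y}A>\gamma D^2$, so each class supplies at most $2\Delta/\gamma$ of the witness sets $S,S'$. If more than $\gamma r$ pairs are irregular, refine $\cQ$ by all the witnesses. This multiplies the number of parts per class by at most $4^{\Delta/\gamma}$ and raises the energy by at least $\gamma^3rD^2$. After at most $\Delta/\gamma^3$ rounds, at most $\gamma r$ pairs are irregular.

Start from a partition $\cQ_0$ with at most $M_0=\lceil2/\eta\rceil$ parts per class, each of size at most $\eta D$. We obtain successive refinements $\cQ_1,\cQ_2,\dots$, where $\cQ_{i+1}$ has at most $M_{i+1}$ parts per class and at most $\gamma(M_i)r$ pairs that are $\gamma(M_i)$-irregular. The numbers $M_i$ do not depend on $\Gamma$.

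Given $i$, there is $i'\in[i,i+\Delta/\xi(M_i)]$ such that the energy grows by at most $\xi(M_i)rD^2$ from $\cQ_{i'}$ to $\cQ_{i'+1}$. If it grows by more than $\eta^2rD^2$ from $\cQ_i$ to $\cQ_{i'}$, replace $i$ by $i'$ and repeat. This happens at most $\Delta/\eta^2$ times. We thus find bounded indices $i\le i'$ for which $\cQ=\cQ_i$, $\cQ'=\cQ_{i'}$, and $\cQ''=\cQ_{i'+1}$ satisfy
\begin{equation}\label{eq:energy}
\|A_{\cQ'}-A_\cQ\|^2\le\eta^2rD^2,\qquad\|A_{\cQ''}-A_{\cQ'}\|^2\le\xi(M)\,rD^2.
\end{equation}
Here $M=M_i$. Put $M'=M_{i'}$, and evaluate $\nu,\mu,\gamma$ at $M'$ from now on.

\emph{Rare tuples.} A tuple $(y_1,\dots,y_\ell)$ \emph{supports} a graph $F$ on $[\ell]$ if $A_{\cQ''}(y_i,y_j)\ge\lambda/2$ for all edges $ij$, and $A_{\cQ''}(y_i,y_j)\le1-\lambda/2$ for all non-edges. Classes $X,Y$ are \emph{close} if they are equal or $\sum_{X\times Y}A\ge\nu D^2$. Each class is close to at most $1+\Delta/\nu$ classes.

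A tuple is \emph{rare} if it supports a connected $F$ such that the edges of $F$ join close classes, and fewer than $\mu D^\ell$ tuples with the same sequence of classes support $F$. For $2\le\ell\le h$, the number of rare $\ell$-tuples is at most $2^{h^2}r(1+\Delta/\nu)^h\mu D^\ell$.

\emph{Representatives.} Independently for each part $U\in\cQ$, let $U'$ be the part of $\cQ'$ containing a uniform vertex of $U$, and make $R$ independent uniform \emph{draws} from $U'$. Each draw is uniform in $U$. We discard $U$ in any of the following cases.
\begin{compactenum}
\item $|U|<\eta D/M$.
\item $|U'|<\eta D/M'$.
\item The class of $U$ belongs to a $\gamma$-irregular pair of $\cQ''$.
\item $|A_{\cQ''}(x,y)-A_{\cQ'}(x,y)|>\lambda/2$ for a draw $x$ of $U$ and a draw $y$ of some other part $W$ with $|W|\ge\eta D/M$.
\item Some rare tuple consists of distinct draws, the first from $U$ and none from a part discarded in case~2.
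\end{compactenum}
Cases 1--3 discard at most $4\eta rD$ vertices in expectation. By Markov's inequality and~\eqref{eq:energy}, case~4 discards at most $4R^2\lambda^{-2}(M/\eta D)\,\xi(M)rD^2=\eta rD$ vertices in expectation. A given $\ell$-tuple arises as in case~5 with probability at most $(RM'/\eta D)^\ell$. By the choice of $\mu$, this case also discards at most $\eta rD$ vertices in expectation.

\emph{The graph $\Gamma^*$.} Vertices of discarded parts are isolated. Let $U\ne W$ be retained parts, and let $p$ be the density between $U'$ and $W'$. Between $U$ and $W$ we put no edges if $p<\lambda$, all edges if $p>1-\lambda$, and the edges of $\Gamma$ otherwise. For each retained $U$, select $h$ of its draws whose pairwise values of $A_{\cQ''}$ are all at least $1/2$, or all less than $1/2$. Make $U$ a clique in the first case and an independent set in the second.

The expected number of new edges between parts is at most the sum of $1-A_\cQ(x,y)$ over the pairs with $A_{\cQ'}(x,y)>1-\lambda$. There are at most $2\Delta rD^2$ such pairs. By~\eqref{eq:energy} and Cauchy--Schwarz, the sum is at most $(2\Delta\lambda+\eta\sqrt{2\Delta})rD^2$. In the same way, the rule for $p<\lambda$ removes at most $(\lambda+\eta)rD^2$ edges from the pairs in $\cR$ in expectation. Changes inside parts affect at most $\eta rD^2$ pairs, and discarding removes at most $6\eta\Delta rD^2$ edges in expectation. The total is less than $\e rD^2$, so some outcome satisfies~(a).

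For (b), replace each $x_i$ by a different selected draw $y_i$ of its part. By case~4 and the construction, $(y_1,\dots,y_\ell)$ supports $F$. By case~2, the edges of $F$ join close classes. By case~5 the tuple is not rare, so at least $\mu D^\ell$ tuples with the same classes support $F$. Summing over all tuples with these classes gives
\[
\sum_{z_1,\dots,z_\ell}\ \prod_{ij\in E(F)}A_{\cQ''}(z_i,z_j)\prod_{ij\notin E(F)}\big(1-A_{\cQ''}(z_i,z_j)\big)\ge\mu(\lambda/2)^{h^2}D^\ell.
\]
Replace $A_{\cQ''}$ by $A$ one factor at a time. When all variables other than $z_i,z_j$ are fixed, the other factors form a product of $[0,1]$-valued functions of $z_i$ and of $z_j$. By case~3, each replacement therefore changes the sum by at most $\gamma D^\ell$. At most $h^2D^{\ell-1}$ tuples have a repeated vertex. For large $D$ we are left with at least $\frac12\mu(\lambda/2)^{h^2}D^\ell$ induced embeddings. As $M'$ is bounded, this proves (b).
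\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Let $\Gamma$ be the given graph. Doubling $D$ affects only constants, so we assume that $D\ge2$ and that all degrees are at most $D/2$. We also assume $\e<1$. We will either find $\Omega_{H,\e}(ND^{h-1})$ induced embeddings of $H$, or repair $\Gamma$ with $8\e ND$ edits. To \emph{discard} a vertex means that it will be isolated in the repaired graph, which costs at most $D$ edits.

\medskip\noindent\textbf{Step 1: covering the edges.}
Let $\kappa=\e^7/(16h^2)^2$. As long as some set of at most $D$ vertices spans at least $\kappa D^2$ uncovered edges, add it to a family $\cC$ and declare those edges covered. Then $|\cC|\le N/(\kappa D)$.

Suppose that more than $\e ND$ edges remain uncovered. Repeatedly deleting vertices of low degree from the graph of uncovered edges leaves a graph $\Gamma_0$ with at least $\e ND/2$ edges and minimum degree at least $\e D/2$. Let $Q$ be the transition matrix of the simple random walk on $\Gamma_0$. Its entries are at most $2/(\e D)$, and its stationary probabilities are at most $1/(\e N)$.

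Any two neighborhoods together have at most $D$ vertices, so they span fewer than $\kappa D^2$ edges of $\Gamma_0$. Hence $\Gamma_0$ has at most $ND\cdot2\kappa D^2$ closed walks of length four. The eigenvalues of $Q$ lie in $[-1,1]$, so for $j\ge2$,
\[
\sum_{x,y}Q^j(x,y)^2\le\frac2\e\tr Q^{2j}\le\frac2\e\tr Q^4\le\frac{64\kappa N}{\e^5D}.
\]
At most $ND$ ordered pairs are equal or adjacent in $\Gamma$. By Cauchy--Schwarz, the ends of a stationary $j$-step walk form such a pair with probability at most $8\sqrt\kappa\,\e^{-7/2}=1/(2h^2)$. So a random copy of $H$ in $\Gamma_0$ is induced in $\Gamma$ with probability at least $1/2$. This gives at least $(\e/2)^hND^{h-1}$ induced embeddings, and we are done.

We may therefore assume that at most $\e ND$ edges are uncovered. Let $K=\lceil1/(\kappa\e)\rceil$. Discard the at most $\e N$ vertices that lie in more than $K$ members of $\cC$.

\medskip\noindent\textbf{Step 2: nearly disjoint cells.}
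For a nonempty subfamily $a\subseteq\cC$, let $I_a$ be the set of vertices that survived Step~1 and lie in every member of $a$. Each vertex lies in at most $2^K$ of these sets.

In Step~4 we specify a function $\theta\mapsto\theta'\in(0,\theta)$ that depends only on $H$ and $\e$. Iterate it $\lceil2^K/\e\rceil$ times, starting from $\e\kappa$. For some consecutive values $\theta,\theta'$, at most $\e N$ vertices lie in a set $I_a$ with $\theta'D\le|I_a|<\theta D$. Discard these vertices, but keep the sets $I_a$ as defined.

Call $a$ \emph{large} if $|I_a|\ge\theta D$. For large $a$, the \emph{cell} $X_a$ consists of the remaining vertices $v$ for which $a$ is maximal among the large families with $v\in I_a$. Call cells $X_a,X_b$ \emph{related} if $a\cap b\ne\emptyset$. Each member of $\cC$ belongs to at most $2^K/\theta$ large families. With $L=\lceil4^K/(\kappa\theta^2)\rceil$, the cells have the following properties.
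\begin{compactenum}[(i)]
\item Each cell has at most $D$ vertices, and each vertex lies in at most $L$ cells. There are at most $LN/D$ cells and at most $LN/D$ ordered pairs of related cells.
\item If $a\ne b$, then $|X_a\cap X_b|<\theta'D$.
\item All but $2\e ND$ of the edges between remaining vertices join related cells.
\end{compactenum}
For (ii), suppose $v\in X_a\cap X_b$. By maximality $a\cup b$ is not large. Since $v$ was not discarded, $|I_{a\cup b}|<\theta'D$. For (iii), consider an edge covered by $C\in\cC$. If $\{C\}$ is large, both endpoints lie in cells whose families contain $C$. The other members of $\cC$ account for at most $|\cC|\theta^2D^2\le\e ND$ edges between remaining vertices.

\medskip\noindent\textbf{Step 3: types.}
A \emph{flag} is a pair $(v,a)$ with $v\in X_a$. In the \emph{flag graph}, two flags are adjacent when their vertices are adjacent in $\Gamma$. This graph has at most $LN$ vertices and maximum degree at most $LD$. Two cells, possibly equal, are \emph{$\delta$-linked} if their product contains at least $\delta D^2$ adjacent pairs. Each cell is $\delta$-linked to at most $L/\delta$ cells.

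A \emph{pattern} is a rooted tree with between $2$ and $h$ vertices, whose edges are partitioned into subtrees called \emph{blocks}, such that the root lies in only one block. Let $p$ be the number of patterns up to isomorphism. A \emph{$\delta$-copy} of a pattern consists of an induced embedding of each block into the flag graph, subject to two conditions. First, the ends of each edge go to $\delta$-linked cells. Second, blocks that share a vertex send it to different flags of the same vertex of $\Gamma$.

The \emph{$\delta$-type} of a flag is the set of patterns $\tau$ that have at least $\delta D^{|V(\tau)|-1}$ $\delta$-copies rooted at that flag. It can only grow as $\delta$ decreases. The \emph{full type} of a flag consists of its own $\delta$-type and the multiset of $\delta$-types of the other flags of its vertex. For every $\delta$, the number of possible full types is at most a constant $t=t(L,h)$.

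Take $\delta_0\le1/2$ from Lemma~\ref{lem:clean} with parameters $h$, $L$, and $\e/(t^2L)$. Note that $\delta_0$ does not depend on $\delta$. Iterate the map $\delta\mapsto\delta'=\delta_0\delta^h$ a total of $\lceil pL/\e\rceil$ times, starting from $\delta_0$. The type of a flag changes at most $p$ times along this sequence. So for some consecutive values $\delta,\delta'$, at most $\e N$ flags have different $\delta$-type and $\delta'$-type. Discard their vertices. From now on types refer to this $\delta$, and they are always computed in the original flag graph.

\medskip\noindent\textbf{Step 4: flags that see $H$.}
Say that a flag \emph{sees $H$} if its type contains a pattern whose underlying tree is $H$. Suppose more than $\e N$ flags see $H$. Then one such pattern has at least $\e\delta ND^{h-1}/p$ $\delta$-copies. Each copy determines a homomorphism from $H$ to $\Gamma$, and each homomorphism comes from at most $L^{2h}$ copies.

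If the homomorphism is not an induced embedding, then $H$ has a path of length $s\ge2$ whose image $v_0,\dots,v_s$ has equal or adjacent ends. We count the possible images in two cases.

If the path lies in one block, then $v_0=v_s$, and this vertex is used with two different cells. There are at most $(LN/D)(L/\delta)^s$ choices for the cells along the path. By (ii) there are at most $\theta'D$ choices for $v_0$, and there are at most $D^{s-1}$ choices for the interior vertices.

Otherwise the path changes block at an interior vertex $v_i$. Consecutive terms of the sequence $v_{i+1},\dots,v_s,v_0,\dots,v_{i-1}$ are equal or adjacent, so there are at most $ND^{s-1}$ choices for it. There are at most $L^2(L/\delta)^2$ choices for the cells used by the two path edges at $v_i$. The two cells at $v_i$ differ, so (ii) leaves at most $\theta'D$ choices for $v_i$.

In both cases the number of images is $O_{h,L,\delta}(\theta'ND^s)$. Each remaining vertex of $H$ has at most $D$ possible images. So $O_{h,L,\delta}(\theta'ND^{h-1})$ copies fail to give induced embeddings. Now $L$ and the finite list of possible values of $\delta$ depend only on $H$, $\e$, and $\theta$. We may therefore define $\theta'$, as a function of $\theta$, so small that at most half of the copies fail. The others give $\Omega_{H,\e}(ND^{h-1})$ induced embeddings, and we are done.

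So assume that at most $\e N$ flags see $H$, and discard their vertices.

\medskip\noindent\textbf{Step 5: the repair.}
Restrict the flag graph to the flags of vertices that were never discarded. Put two flags in the same class if they have the same cell and the same full type. Let $\cR$ consist of the pairs of classes in related cells. Lemma~\ref{lem:clean}, with $r=t^2LN/D$, gives a graph $\Gamma^*$ on these flags. In the repaired graph $\Gamma^\circ$, two distinct vertices are adjacent if some flags of theirs are adjacent in $\Gamma^*$.

We have discarded at most $4\e N$ vertices. By (iii) and part (a) of the lemma, $\Gamma^\circ$ differs from $\Gamma$ by at most $8\e ND$ edits.

Suppose $\Gamma^\circ$ contains an induced copy of $H$. For each of its edges, choose an edge of $\Gamma^*$ that gives rise to it. The chosen edges form a graph on flags. Since $H$ has no cycle, each component of this graph contains at most one flag of any vertex, and so it corresponds to a subtree of $H$. Take these subtrees as blocks, and root $H$ at a leaf. Each block is induced in $\Gamma^*$, because $H$ is induced in $\Gamma^\circ$.

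For a block $B$, let $x_B$ be its flag nearest the root. Let $\tau_B$ be the pattern formed by $B$ and all blocks below its other vertices.

\begin{description}
\item[Claim.] The type of $x_B$ contains $\tau_B$.
\item[Proof of Claim.] We use induction from the leaves. Let $B$ have $\ell$ vertices. By part (b) of the lemma, $B$ has at least $\delta_0D^\ell$ induced embeddings into the flag graph that preserve classes. In particular, the cells at the ends of each of its edges are $\delta_0$-linked.

Fix one such embedding and a flag $x\ne x_B$ of $B$. The blocks $B'$ hanging from $B$ at the vertex of $x$ use distinct other flags of that vertex. By induction, the types of these flags contain the patterns $\tau_{B'}$. The image of $x$ has the same full type as $x$, so its vertex also has distinct other flags whose types contain these patterns.

Attach a $\delta$-copy of each $\tau_{B'}$ at the corresponding flag, in all possible ways. Over all embeddings of $B$, we obtain at least $\delta_0\delta^hD^{|V(\tau_B)|}$ $\delta'$-copies of $\tau_B$. Their roots lie in the class of $x_B$, which has at most $D$ flags. So some flag in this class has $\tau_B$ in its $\delta'$-type. That flag was not discarded, so $\tau_B$ is also in its $\delta$-type, which is the type of $x_B$.
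\end{description}

Applied to the top block, the claim shows that a remaining flag sees $H$. This is impossible, so $\Gamma^\circ$ is induced-$H$-free.
\end{proof}

\section{Lower bounds}\label{sec:lb}

We use the fact that for all $a,b\ge2$ and $g$ there is a bipartite graph of girth greater than $g$ whose two sides have degrees $a$ and $b$~\cite{FLSUW}.

Let $S$ be a rooted forest in which each root is marked \emph{uniform} or \emph{stationary}. Map the roots into $G$ independently, either uniformly or according to $\pi$ as marked. Map every other vertex to a random neighbor of the image of its parent. The \dft{$S$-view} of $G$ records the degrees of the images and which pairs of images are equal or adjacent.

\begin{lem}\label{lem:view}
Let $G_k$ and $G'_k$ have equal numbers of vertices and of edges, and minimum degree tending to infinity with $k$. Suppose that for every $S$ the total variation distance between their $S$-views tends to $0$. Then no algorithm making a constant number of queries distinguishes the two graphs with advantage bounded away from $0$, when vertex labels and neighbor lists are randomly permuted.
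\end{lem}

\begin{proof}
Let the algorithm make $q$ queries. Reveal to it the degrees of all vertices it meets and all adjacencies among them. A vertex query, or the use of a new label, produces a uniform vertex. An edge query produces a stationary vertex and a random neighbor. A query to a new position in a neighbor list produces a random neighbor. Some of these choices are made without replacement, which changes the distribution by $o(1)$ as the minimum degree grows. Up to this error, the run can be simulated from the $S$-view, where $S$ consists of complete $q$-ary trees of depth $q$, with $2q$ uniform roots and $q$ stationary roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}, part 3]
Let $H$ have $h$ vertices. Take an $h$-uniform hypergraph in which every vertex has degree $hk$ and whose incidence graph has girth greater than $k$. Splitting each vertex into $k$ vertices of degree $h$ makes the incidence graph $h$-regular and bipartite, so it has a proper edge coloring by $V(H)$. Place a copy of $H$ on each hyperedge according to the colors. Each vertex plays each role $k$ times, so the resulting graph is regular of degree $D=2k|E(H)|$. For $k\ge4$ the copies are induced and share no pair of vertices. Thus at least $m/|E(H)|$ edits are needed to destroy them.

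Let $G'_k$ be a disjoint union of at least $k$ copies of this graph. Let $G_k$ be a disjoint union of at least $k$ copies of a $D$-regular graph of girth greater than $k$, with the same total size. For $k\ge h$, the graph $G_k$ is induced-$H$-free.

Fix $S$. With probability $1-o(1)$, different roots land in different copies. With the same probability, no two edges of $S$ at a common vertex land on the same edge of $G_k$, or in the same hyperedge of $G'_k$. By the girth conditions, $S$ is then embedded as an induced subgraph in both graphs. Lemma~\ref{lem:view} applies.
\end{proof}

The derivation of a tester from Theorem~\ref{thm:removal} used only that $H$ is connected. Hence Theorem~\ref{thm:removal} fails for every connected $H$ that is not a tree.

For Theorem~\ref{thm:lb}, we need to know that a graph of large girth cannot be repaired by adding a bounded number of edges at each vertex.

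\begin{lem}\label{lem:girth}
Let $\cP$ be a hereditary property that is separable or excludes an induced tree. There is an integer $r$ such that for every $\Delta$ there is $g$ with the following property. No graph in $\cP$ of maximum degree at most $\Delta$ has a spanning subgraph of girth greater than $g$, maximum degree at most $r$, and average degree at least $r/2$.
\end{lem}

\begin{proof}
Suppose $\Gamma\in\cP$ has $N$ vertices and such a subgraph $B$. If $\cP$ is separable, take $r=9$ and $g\ge8^c\Delta$. Removing at most $N/8$ vertices leaves components of size at most $g$, and so turns $B$ into a forest. Hence $B$ has at most $N+rN/8<rN/4$ edges, a contradiction.

Now let $\cP$ exclude a tree $H$ with $h\ge2$ vertices. Take $r=256h^4$, and fix $T$ with $2^T>\Delta$. Put $s_j=2(\Delta+1)^{h(T-j)}$ and $g=s_0$. For a nonnegative symmetric matrix $M$, let $\lambda(M)$ be its largest eigenvalue. Let $\lambda_s(M)$ be the maximum of $\lambda$ over its principal submatrices of order at most $s$. We construct nonzero such matrices $M_0,\dots,M_T$, supported on the edges of $\Gamma$, with
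\begin{equation}\label{eq:ratio}
\lambda(M_j)\ge2^j\cdot4h^2\cdot\lambda_{s_j}(M_j).
\end{equation}
This is a contradiction for $j=T$, because $\lambda_2(M_T)$ is the largest entry of $M_T$ and $\lambda(M_T)$ is at most $\Delta$ times that entry.

Let $M_0$ be the adjacency matrix of $B$. Then $\lambda(M_0)\ge r/2$. A forest of maximum degree $r$ has largest eigenvalue at most $2\sqrt r$, so~\eqref{eq:ratio} holds for $j=0$.

Given $M=M_j$, write $\lambda=\lambda(M)$, $\mu=\lambda_{s_j}(M)$, and $\kappa=\lambda/\mu\ge4h^2$. Let $\phi$ be a nonnegative unit eigenvector for $\lambda$. On its support, the transition probabilities $M(x,y)\phi(y)/(\lambda\phi(x))$ define a reversible chain with stationary distribution $\phi^2$. Map $H$ into $\Gamma$ by running this stationary chain along the edges of $H$. Two vertices at distance $\ell$ are mapped to $(x,y)$ with probability $\phi(x)M^\ell(x,y)\phi(y)/\lambda^\ell$. The map is never an induced embedding. So for some $2\le\ell<h$, such a pair is equal or adjacent with probability at least $1/h^2$.

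Let $M_{j+1}$ agree with $M^\ell$ on the edges of $\Gamma$ and vanish elsewhere. Walks of length $\ell$ from a set of $s_{j+1}$ vertices stay within a set of at most $s_j$ vertices. Hence $\lambda_{s_{j+1}}(M_{j+1})\le\mu^\ell$, and the diagonal entries of $M^\ell$ are at most $\mu^\ell$. Therefore
\[
\lambda(M_{j+1})\ge\langle\phi,M_{j+1}\phi\rangle\ge\frac{\lambda^\ell}{h^2}-\mu^\ell\ge\Big(\frac{\kappa^2}{h^2}-1\Big)\mu^\ell\ge2\kappa\mu^\ell,
\]
which gives~\eqref{eq:ratio} for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $r$ from Lemma~\ref{lem:girth}, and let $k$ be large. For $i\in[k]$, let $B_i$ be an $r$-regular bipartite graph with $N_i\ge k^2$ vertices on each side, whose left side is divided into groups of $r$.

A \emph{level-$0$ cluster} is an independent set of $k^2$ \emph{ground} vertices. A \emph{level-$i$ cluster} is obtained from $B_i$ by replacing each right vertex with a level-$(i-1)$ cluster. The left vertices become \emph{hubs of level $i$}. Each hub is joined to all vertices of the $r$ clusters that replace its neighbors, and each group of hubs is made a clique. Our graphs are level-$k$ clusters.

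Let $n_i=k^2N_1\cdots N_i$ be the number of ground vertices in a level-$i$ cluster. In $G'_k$, we choose $B_1,B_2,\dots$ in turn so that the girth of $B_i$ exceeds the value $g$ of Lemma~\ref{lem:girth} for $\Delta_i=96rk\,n_{i-1}$. Taking disjoint copies ensures that $N_i\ge k^2$ and that $r$ divides $N_i$. In $G_k$, we use the same numbers $N_i$, but $B_i$ is a disjoint union of copies of $K_{r,r}$ whose left sides are the groups. Then $G_k$ is trivially perfect, so $G_k\in\cP$.

The degree of a vertex depends only on its level, is the same in both graphs, and is at least $k$. In every cluster, hubs form at most a $2/k^2$ fraction of the vertices. Each vertex has at most $rk$ neighbors at its own level or higher, so $m\le2rk\,n_k$.

\emph{The graph $G'_k$ is $(1/24)$-far from $\cP$.} Suppose that at most $m/24$ edits produce a graph $G^*\in\cP$. For each $i$ there are $rn_k$ edges between ground vertices and hubs of level $i$. For some $i$, at most a $1/12$ fraction of them are deleted. Choose a uniform level-$i$ cluster, and a uniform ground vertex in each of its $N_i$ subclusters. These vertices and the level-$i$ hubs of the cluster induce a subgraph $\Gamma$ of $G^*$, whose vertex set we identify with that of $B_i$.

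In expectation, $\Gamma$ misses at most $1/12$ of the edges of $B_i$ and has at most $2m\cdot n_i/n_k\le4rk\,n_i$ edges. By Markov's inequality, some choice misses at most $1/4$ of the edges of $B_i$ and has at most $12rk\,n_{i-1}N_i$ edges. At most $N_i/4$ of its vertices have degree greater than $\Delta_i$. Deleting them leaves a member of $\cP$ on at most $2N_i$ vertices that contains at least $rN_i/2$ edges of $B_i$. This contradicts Lemma~\ref{lem:girth}.

\emph{The views are close.} All but an $O(1/k)$ fraction of the neighbors of any hub are ground vertices. Up to error $O(1/k)$, a uniform vertex is a uniform ground vertex. Up to the same error, a stationary vertex is equally likely to be a uniform ground vertex or a random neighbor of one. So for fixed $S$, up to error $o(1)$, we may assume that all walks start at uniform ground vertices and alternate between ground vertices and hubs. The levels of the hubs are then independent and uniform in $[k]$. With probability $1-o(1)$ they are distinct, and we condition on their values.

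A ground vertex has an address $(c_k,\dots,c_1,c_0)$, where $c_i$ is a right vertex of $B_i$ for $i\ge1$, and $c_0\in[k^2]$. A hub of level $i$ has an address $(c_k,\dots,c_{i+1},b)$, where $b$ is a left vertex of $B_i$. A step to a hub of level $i$ keeps the coordinates above $i$ and draws $b$ among the neighbors of $c_i$. A step from that hub keeps the coordinates above $i$, draws $c_i$ among the neighbors of $b$, and draws the lower coordinates uniformly. Thus different coordinates evolve independently.

In coordinate $i\ge1$, at most one left vertex $b$ is ever drawn. Given $b$, the right vertices drawn are independent. Each is uniform either on the $r$ neighbors of $b$ or on the whole right side. With probability $1-O_{S,r}(1/N_i)$, those of the second kind are distinct from all the others and are not adjacent to $b$. Up to this error, the pattern of equalities and adjacencies in coordinate $i$ has a distribution that does not depend on $B_i$. These patterns and the levels determine the view, and $\sum_i1/N_i\le1/k$. Lemma~\ref{lem:view} completes the proof.
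\end{proof}

A tree that is not a star contains an induced path on four vertices, and no trivially perfect graph does. Hence Theorem~\ref{thm:lb} gives the lower bound in part~2 of Theorem~\ref{thm:tri}.

\begin{proof}[Proof of Corollary~\ref{cor:std}]
The algorithm of~\cite{ER} uses $\sO(n/\sqrt{\eta m})$ vertex, degree, and neighbor queries in expectation. With probability at least $2/3$ it returns an edge, and the distribution of that edge is pointwise $\eta$-close to uniform. Amplify a given tester to success probability $9/10$, and let $q$ be its number of queries. Answer each edge query by running this algorithm with $\eta=1/(10q)$ until it succeeds.

For the lower bound, fix $F\notin\cP$ and a large $s\le n/4$. Compare $K_s$ with a random graph that has $2s$ vertices and $m=\binom s2$ edges, each padded with isolated vertices and randomly labeled. With high probability the random graph is $(2,0)$-balanced and contains $\Omega(s^2)$ induced copies of $F$ that share no pair of vertices. It is then $\Omega(1)$-far from $\cP$. The two inputs give the same answers until a query touches a non-isolated vertex. Each of the first $n/4$ queries is the first to do so with probability $O(s/n)$. The argument is that of~\cite{ER}, and it shows that $\Omega(n/s)=\Omega(n/\sqrt m)$ queries are needed.
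\end{proof}

\section{Discussion}

For the properties in Theorem~\ref{thm:sep} and for induced-tree-freeness, we showed that testing a balanced graph costs no more than sampling a constant number of edges. When an induced star is excluded, the same holds for every graph. The graphs in Theorem~\ref{thm:lb} have very few scales compared with their size, so that theorem leaves room for efficient testers on unbalanced inputs.

\begin{que}
Given random edges, can one test whether an arbitrary graph is an interval graph, or a cograph, with $\mathrm{polylog}(n)$ queries?
\end{que}

Our constants are large. Theorem~\ref{thm:removal} relies on iterated regularity, and Lemma~\ref{lem:pieces} gives no explicit bound at all. The procedure \textsf{Test-fragmentation} uses neither regularity nor compactness. It would be interesting to know which of the properties considered here, starting with claw-freeness, have testers with polynomial dependence on $1/\e$.

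\end{document}
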